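# Brown measure convergence for polynomials in Ginibre matrices, by Jensen's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cook, Guionnet and Husson proved that the eigenvalue distribution of a quadratic polynomial in independent complex Ginibre matrices converges to the Brown measure. Han extended this to every degree. We give a short proof, valid in every degree, from Jensen's formula, Burnside's theorem and Voiculescu's convergence of moments. It uses no least singular value estimate, no net and no rate of convergence. Separately, we give a short proof of the pseudospectrum bound of Cook, Guionnet and Husson, and remove its exponential error term.

## 1. Introduction

An $N\times N$ *Ginibre matrix* has independent centred complex Gaussian entries of variance $1/N$. All complex Gaussians here are circularly symmetric about their mean. Let $X^N=(X_1^N,\dots,X_n^N)$ be independent Ginibre matrices, and let $c=(c_1,\dots,c_n)$ be $*$-free circular elements of a tracial $W^*$-probability space $(\mathcal A,\tau)$. For a square matrix $A$, write $\mu_A$ for its empirical eigenvalue distribution and $\sigma_1(A)\ge\sigma_2(A)\ge\cdots$ for its singular values.

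**Theorem 1.** *For every $p\in\mathbb C\langle x_1,\dots,x_n\rangle$, the measure $\mu_{p(X^N)}$ converges weakly in probability to the Brown measure of $p(c)$.*

**Theorem 2.** *There are absolute constants $C_0,c_0>0$ with the following property. For every $p$ of degree two there is $C(p)$ such that, for all $N\ge2$, $z\in\mathbb C$ and $\varepsilon>0$,*
$$\mathbb P\{\sigma_{\min}(p(X^N)-z)\le\varepsilon\}\le C(p)\,N^{C_0}\varepsilon^{c_0}.$$

### Previous results

Cook, Guionnet and Husson [CGH, Theorems 1.2 and 1.3] proved Theorem 1 in degree two. They proved Theorem 2 with $c_0$ depending on $p$ and with an additional term $C(p)e^{-N}$. That term makes the case $N=1$ trivial, so Theorems 1 and 2 contain both of their main theorems.

Han [H1] proved Theorem 1 in every degree, also for some non-Gaussian entries. Collins, Kitagawa, Miyagawa, Yuan and Zhong [CKMYZ] proved almost sure convergence for polynomials in GUE matrices, which covers polynomials in Ginibre matrices and their adjoints. Han [H2] then treated Wigner and i.i.d. matrices with bounded densities and $2+\varepsilon$ moments.

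These proofs share two quantitative steps.

1. A polynomial lower bound on the least singular value of a linearized matrix. This is the main work. It rests on nets of structured bases in [CGH] and on a covering argument over Grassmannians in [H1]. The latter is adapted in [H2], and in [CKMYZ] for an auxiliary ensemble.
2. A count of the moderately small singular values. This uses quantitative asymptotic freeness and regularity of the free limit, as in [HT, ShS, BM].

### What is new

Theorem 1 is known. What is new is its proof, which needs neither step. Both are replaced by one inequality, Proposition 4: enlarging the Ginibre matrices by $O(r)$ rows and columns removes the $r$ smallest singular values from the expected log-determinant, at a cost of $O(r\log(eN/r))$. We can therefore take $r$ to be a small multiple of $N$, and then convergence of moments suffices.

Theorem 2 is not used in the proof of Theorem 1. Its proof, in Section 4, needs no linearization and no net. It confirms the expectation in [CGH, Remark 1.4] that the term $e^{-N}$ is unnecessary. The restriction $N\ge2$ is needed because commutators vanish when $N=1$. We do not track the exponents, and we do not treat adjoints or non-Gaussian entries.

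### Borrowed ideas

The use of log-determinants is Girko's [Gir], and linearization is standard (see [HT]). The reduction to irreducible pencils with constant term $I$ is taken from [H1]. Regularization by Gaussian noise goes back to Śniady [Sn]; here the noise is found inside the model. Sah, Sahasrabudhe and Sawhney [SSS] compared a determinant with a truncated product of singular values of a minor, for sparse i.i.d. matrices. Subharmonicity is used in a different way in [CKMYZ].

## 2. Classical facts

For $T\in M_m(\mathcal A)$ and $\eta>0$, put
$$D_\eta(T)=(\operatorname{Tr}\otimes\tau)\log\max(|T|,\eta),\qquad D(T)=\lim_{\eta\downarrow0}D_\eta(T)\in[-\infty,\infty).$$
The limit is decreasing, and $D$ is the logarithm of the unnormalized Fuglede–Kadison determinant. The proof of Theorem 1 quotes only the following facts.

**(F1) Determinants** [FK, Br, HS]. We have $D(ST)=D(S)+D(T)$. For a block triangular matrix, $D$ is the sum of its values on the diagonal blocks. For $T\in\mathcal A$, the function $z\mapsto D(T-z)$ is locally integrable, and $\frac1{2\pi}\Delta_zD(T-z)$ is a probability measure. This is the Brown measure $\nu_T$.

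**(F2) Convergence of moments** [V, AGZ]. Let $Q$ be an $m\times m$ matrix of noncommutative polynomials. Each moment of $\|Q(X^N)\|$ is bounded in $N$, and the empirical singular value distribution of $Q(X^N)$ converges weakly in probability to the law of $|Q(c)|$. Consequently, for fixed $\eta>0$,
$$\frac1N\sum_{i=1}^{mN}\log\max\big(\sigma_i(Q(X^N)),\eta\big)\longrightarrow D_\eta(Q(c))\quad\text{in }L^1(\mathbb P).$$

**(F3) Burnside's theorem** (see [LR]). Call $a=(a_1,\dots,a_n)\in M_m(\mathbb C)^n$ *irreducible* if its only common invariant subspaces are $0$ and $\mathbb C^m$. If $a$ is irreducible and nonzero, the nonempty words in $a_1,\dots,a_n$ span $M_m(\mathbb C)$. Since every matrix is a product of two matrices, the words of length at least two also span.

Every logarithm whose expectation we take has integrable positive part. These expectations therefore exist in $[-\infty,\infty)$ and can be computed by conditioning.

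## 3. Proof of Theorem 1

### 3.1. Jensen's formula

**Lemma 3.** *Let $f$ be a polynomial of degree at most $\ell$ on $\mathbb C^k$, and let $f_\ell$ be its homogeneous part of degree $\ell$. Let $Z\in\mathbb C^k$ and $Z'\in\mathbb C^{k'}$ each have i.i.d. centred complex Gaussian entries, all of the same variance. Then:*

(a) $\mathbb E\log|f(Z)|\ge\log|f(0)|$ *and* $\mathbb E\log|f(Z)|\ge\mathbb E\log|f_\ell(Z)|$.

(b) $\mathbb E\log|f(Z)|\ge\mathbb E\log|f(RZ)|-\ell\log R$ *for every $R\ge1$.*

(c) $\mathbb E\log|f(Z)|\ge\mathbb E\log|f(TZ')|$ *for every linear contraction $T:\mathbb C^{k'}\to\mathbb C^k$.*

*Proof.* Let $g(\zeta)=\sum_{j\le\ell}g_j\zeta^j=\gamma\prod_j(\zeta-\zeta_j)$ be a nonzero polynomial in one variable. Jensen's formula reads
$$\Phi(R):=\frac1{2\pi}\int_0^{2\pi}\log|g(Re^{\mathrm i\phi})|\,d\phi=\log|\gamma|+\sum_j\log\max(R,|\zeta_j|).$$
Thus $\Phi(R)$ is nondecreasing and $\Phi(R)-\ell\log R$ is nonincreasing. It follows that $\Phi(1)$ is at least each of $\log|g_0|$, $\log|g_\ell|$, and $\Phi(R)-\ell\log R$ for $R\ge1$. These bounds are trivial if $g=0$. Apply them to $g(\zeta)=f(\zeta Z)$ and take expectations. Since $e^{\mathrm i\phi}Z$ has the law of $Z$, we get (a) and (b).

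For (c), take $Z$ and $Z'$ independent. Then $TZ'+(I-TT^*)^{1/2}Z$ has the law of $Z$. Condition on $Z'$ and use the first inequality in (a). ∎

Part (c) says that, when seeking a lower bound, we may erase Gaussian variables, shrink them, or replace several of them by small multiples of a single one.

### 3.2. The key inequality

A *pencil* is an expression $L(x)=I-\sum_{k=1}^na_k\otimes x_k$ with $a_k\in M_m(\mathbb C)$. Put
$$F_N=\mathbb E\log|\det L(X^N)|.$$
By Lemma 3(a), $F_N\ge0$. In Sections 3.2 and 3.3, $C$ denotes constants depending only on $a$.

**Proposition 4.** *Let $a$ be irreducible and nonzero. There is an integer $K=K(a)$ such that, for all $1\le r\le N$,*
$$F_{N+Kr}\ \ge\ \mathbb E\sum_{i=1}^{mN-r}\log\sigma_i\big(L(X^N)\big)-Cr\log\frac{eN}r.$$

*Proof.* Write $A=L(X^N)$. We will use the extra rows and columns to add to $A$ a perturbation of rank $r$ in uniformly random directions. A *Gaussian block* means a rectangular matrix with i.i.d. centred complex Gaussian entries of variance $1/N$. Each Gaussian block we introduce is independent of $X^N$ and of the others.

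By (F3), the matrix units $E_{st}$ of $M_m(\mathbb C)$ are linear combinations of words of length at least two. List all the terms of these combinations. This gives words $w_1,\dots,w_J$, scalars $\alpha_j$ and pairs $(s_j,t_j)$ with
$$\sum_{j:\,(s_j,t_j)=(s,t)}\alpha_j\,w_j(a)=E_{st}\qquad(1\le s,t\le m).\tag{1}$$
Let $w_j$ have length $d_j+2$. Put $d=\max_jd_j$ and $K=\sum_j(d_j+1)$.

The tuple $Y=(1+Kr/N)^{1/2}X^{N+Kr}$ has entries of variance $1/N$. The polynomial $\det L(Y)$ has degree at most $m(N+Kr)$ in these entries, so Lemma 3(b) gives
$$F_{N+Kr}\ge\mathbb E\log|\det L(Y)|-Cr.\tag{2}$$

**Step 1: keep one cycle for each word.** Take Gaussian blocks $U_j$ of size $N\times r$ and $V_j$ of size $r\times N$, for $j\le J$. Take Gaussian blocks $G_1,\dots,G_d$ of size $r\times r$, and put $H_i=J^{-1/2}G_i$.

Split the $N+Kr$ indices into a set $B$ of size $N$ and $K$ sets $B_{j,i}$ of size $r$, where $1\le j\le J$ and $0\le i\le d_j$. Define a tuple $Y'$ as follows. The $(B,B)$ block of $Y'_k$ is $X_k^N$. For each $j$, write $w_j=x_{k_0}x_{k_1}\cdots x_{k_{d_j+1}}$ and place

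- $U_j$ in the $(B,B_{j,0})$ block of $Y'_{k_0}$;
- $H_i$ in the $(B_{j,i-1},B_{j,i})$ block of $Y'_{k_i}$, for $1\le i\le d_j$;
- $V_j$ in the $(B_{j,d_j},B)$ block of $Y'_{k_{d_j+1}}$.

All other entries are zero. For example, the single word $x_1x_2x_3$ would give
$$\det L(Y')=\det\begin{pmatrix}A&-a_1\otimes U_1&0\\0&I&-a_2\otimes H_1\\-a_3\otimes V_1&0&I\end{pmatrix}=\det(A-a_1a_2a_3\otimes U_1H_1V_1).$$
In general, the principal submatrix of $L(Y')$ on the new indices is unitriangular, and its Schur complement is $A$ minus one such term for each word.

Each $G_i$ occurs in $Y'$ at most $J$ times, with the factor $J^{-1/2}$. Hence the linear map $(X^N,(U_j),(V_j),(G_i))\mapsto Y'$ is a contraction for the Euclidean norm on entries. By Lemma 3(c),
$$\mathbb E\log|\det L(Y)|\ge\mathbb E\log\Big|\det\Big(A-\sum_jw_j(a)\otimes U_jH_1\cdots H_{d_j}V_j\Big)\Big|.\tag{3}$$

**Step 2: combine the words into matrix units.** Condition on $X^N$ and $G_1,\dots,G_d$. Take Gaussian blocks $U$ of size $mN\times r$ and $V$ of size $r\times mN$. Cut them into pieces $U^{(1)},\dots,U^{(m)}$ of size $N\times r$ and $V^{(1)},\dots,V^{(m)}$ of size $r\times N$. In (3), substitute
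$$U_j\ \to\ \theta\,\alpha_jU^{(s_j)},\qquad V_j\ \to\ \theta\,H_{d_j+1}\cdots H_d\,V^{(t_j)},$$
where empty products are the identity and
$$\theta^{-1}=\Big(\sum_j(1+|\alpha_j|)\Big)\prod_{i=1}^d(1+\|H_i\|).$$
This choice of $\theta$ makes the substitution a linear contraction of $(U,V)$. Every term now has the same middle factor $M=\theta^2H_1\cdots H_d$. By (1), the sum in (3) becomes
$$\sum_{s,t}E_{st}\otimes U^{(s)}MV^{(t)}=UMV.$$
So Lemma 3(c) gives
$$\mathbb E\log|\det L(Y)|\ge\mathbb E\log|\det(A-UMV)|.\tag{4}$$

**Step 3: aim at the small singular values.** Keep the same conditioning. By the singular value decomposition and the unitary invariance of $U$ and $V$, we may replace $A$ by $\operatorname{diag}(\sigma_1,\dots,\sigma_{mN})$, where $\sigma_i=\sigma_i(A)$. Use Lemma 3(c) to erase all but the last $r$ rows of $U$ and the last $r$ columns of $V$. This leaves $r\times r$ Gaussian blocks $U'$ and $V'$, and the determinant becomes
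$$\sigma_1\cdots\sigma_{mN-r}\,\det\big(\operatorname{diag}(\sigma_{mN-r+1},\dots,\sigma_{mN})-U'MV'\big).$$
As a polynomial in $(U',V')$, the last determinant has degree at most $2r$, and its part of degree $2r$ is $\pm\det(U'MV')$. By Lemma 3(a),
$$\mathbb E\log|\det(A-UMV)|\ge\mathbb E\sum_{i\le mN-r}\log\sigma_i+\mathbb E\log|\det(U'MV')|.\tag{5}$$

**Step 4: the cost.** If $G$ is an $r\times r$ Gaussian block, the last term of (5) equals
$$(d+2)\,\mathbb E\log|\det G|+2r\,\mathbb E\log\theta-\tfrac12dr\log J.$$
Since $r\le N$, we have $\mathbb E\|G\|\le\mathbb E\|X_1^N\|\le C$. Hence $\mathbb E\log\theta\ge-C$.

By Gram–Schmidt, $|\det G|^2$ has the law of $N^{-r}\Gamma_1\cdots\Gamma_r$, where $\Gamma_i$ is a sum of $i$ independent standard exponential variables. Concavity of the logarithm gives $\mathbb E\log(\Gamma_i/i)\ge\mathbb E\log\Gamma_1>-1$. Using $r!\ge(r/e)^r$, we obtain
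$$\mathbb E\log|\det G|\ge\tfrac12\big(\log(r!/N^r)-r\big)\ge-r\log(eN/r).$$
The last term of (5) is therefore at least $-Cr\log(eN/r)$. Now combine (2), (4) and (5). ∎

### 3.3. Passing to the limit

**Corollary 5.** *For every pencil $L$, we have $\liminf_NF_N/N\ge D(L(c))$.*

*Proof.* In a basis adapted to a maximal chain of common invariant subspaces, $a$ is block triangular with irreducible diagonal blocks. By (F1), both $F_N$ and $D(L(c))$ are unchanged by the change of basis and are sums over these blocks. A zero block contributes $0$ to both. So we may assume that $a$ is irreducible and nonzero. We may also assume $D(L(c))>-\infty$, and then the law $\rho$ of $|L(c)|$ has no atom at $0$.

Write $A=L(X^N)$. We first note a crude bound:
$$\big\|\log^-|\det A|\big\|_{L^2(\mathbb P)}\le CN.\tag{6}$$
Indeed, if $\lambda_1,\dots,\lambda_{mN}$ are the eigenvalues of $I-A$, then
$$|\det L(e^{\mathrm i\phi}X^N)|=\prod_j|1-e^{\mathrm i\phi}\lambda_j|\ge\prod_j|\sin(\phi+\arg\lambda_j)|.$$
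Take $\phi$ uniform and independent of $X^N$. Then $e^{\mathrm i\phi}X^N$ has the law of $X^N$, and (6) follows because $\log|\sin|$ is square integrable.

Fix $0<\delta<1/(K+1)$, and choose $\eta\in(0,1)$ with $m\rho([0,\eta])<\delta$. Write each large integer $N'$ as $N'=N+Kr$ with $r=\lceil\delta N'\rceil$. Then $\delta N\le r\le N$ and $N/N'\to1-K\delta$. Put
$$\Sigma=\sum_{i\le mN-r}\log\sigma_i(A)+r\log^+\|A\|.$$
By (F2), with probability tending to one, at most $r$ singular values of $A$ lie in $[0,\eta]$. On that event,
$$\Sigma\ge\sum_{i\le mN}\log\max(\sigma_i(A),\eta).$$
On its complement we use $\Sigma\ge\log|\det A|$. By (6) and Cauchy–Schwarz, the complement contributes at least $-o(N)$ to $\mathbb E\Sigma$. Hence (F2) gives
$$\liminf\mathbb E\Sigma/N\ge D_\eta(L(c))\ge D(L(c)).$$
Since $\mathbb E\log^+\|A\|\le C$, Proposition 4 yields
$$\liminf_{N'}F_{N'}/N'\ge(1-K\delta)\,D(L(c))-C\delta\log(e/\delta).$$
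Let $\delta\downarrow0$. ∎

### 3.4. From pencils to polynomials

Put
$$h_N(z)=\frac1N\log|\det(p(X^N)-z)|,\qquad h(z)=D(p(c)-z).$$
Fix $z\ne p(0)$ with $h(z)>-\infty$. By (F1), almost every $z$ qualifies. For some $\ell\ge1$, expand in words:
$$q:=\frac{p-z}{p(0)-z}=1-\sum_{1\le|w|\le\ell}\beta_w\,w.$$

Index rows and columns by the words of length less than $\ell$, ordered by length. Define the pencil $L=I-\Lambda$ by
$$\Lambda_{\varnothing,v}=\sum_k\beta_{x_kv}\,x_k,\qquad\Lambda_{x_kv,\,v}=x_k\quad(|v|\le\ell-2),$$
with all other entries zero. Then $L$ sends the column vector $(v)_{|v|<\ell}$ to $(q,0,\dots,0)^{\mathsf T}$. Let $\Omega$ be the identity matrix with its first column replaced by this vector of words. We have
$$L\Omega=\begin{pmatrix}q&*\\0&L'\end{pmatrix},$$
and both $\Omega$ and $L'$ are lower unitriangular. Therefore $\det L(X^N)=\det q(X^N)$, and $D(L(c))=D(q(c))$ by (F1). Corollary 5 and the bound $F_N\ge0$ now give
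$$\liminf_N\mathbb Eh_N(z)\ge h(z),\qquad\mathbb Eh_N(z)\ge\log|p(0)-z|.\tag{7}$$

In the other direction, $h_N(z)\le\frac1N\sum_i\log\max(\sigma_i(p(X^N)-z),\eta)$. Applying (F2) and then letting $\eta\downarrow0$ shows that $\mathbb E(h_N(z)-h(z))^+\to0$. Together with (7) and the identity $|y|=2y^+-y$, this gives
$$\mathbb E|h_N(z)-h(z)|\to0.$$
The same identity gives the locally integrable bound
$$\mathbb E|h_N(z)|\le2\sup_N\mathbb E\|p(X^N)\|+2|z|-\log|p(0)-z|.$$
Recall that $\mu_{p(X^N)}=\frac1{2\pi}\Delta h_N$. By dominated convergence, for every $\psi\in C_c^\infty(\mathbb C)$,
$$\mathbb E\Big|\int\psi\,d\mu_{p(X^N)}-\int\psi\,d\nu_{p(c)}\Big|\le\frac1{2\pi}\int|\Delta\psi(z)|\;\mathbb E|h_N(z)-h(z)|\,d^2z\longrightarrow0.$$
Since $\nu_{p(c)}$ is a probability measure, this implies weak convergence in probability. Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

The idea is that a complex quadratic form in two or more variables has a null direction, and $p$ is affine in that direction.

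Throughout, $N\ge2$. Call a random variable $\xi$ *tame* if
$$\mathbb P\{|\xi|>t\}\le C(p)\,N^bt^{-b'}\qquad(t>0)$$
for absolute constants $b,b'>0$. The bound must be uniform in $N$, in $z$, and in any matrix indices on which $\xi$ depends. By the union bound, a product of two tame variables is tame, and so is a sum of at most $N^2$ uniformly tame variables. A matrix is tame if its entries are, or equivalently if its norm is. Ginibre matrices and $P=p(X^N)$ are tame by (F2). We must show that $(P-z)^{-1}$ is tame.

### 4.1. Two standard lemmas

Both lemmas concern a single Ginibre matrix $G$. The first is the usual rank-one argument (compare [FV]).

**Lemma 6.** *Let $\Psi:M_N(\mathbb C)\to M_N(\mathbb C)$ be a complex affine map with $\Psi(G)$ almost surely invertible. Suppose a column $u$, a row $v$ and a scalar $\omega$ satisfy $\Psi(uv)-\Psi(0)=\omega\,uv$. Then*
$$\mathbb P\big\{|\omega\,v\,\Psi(G)^{-1}u|>t\|u\|\|v\|\big\}\le Nt^{-2}.$$

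*Proof.* Normalize $\|u\|=\|v\|=1$. Write $G=G_0+g\,uv$, where $g$ is a complex Gaussian of variance $1/N$ independent of $G_0$. Given $G_0$, the function $\det\Psi(G)$ is affine in $g$. Its logarithmic derivative $\omega\,v\,\Psi(G)^{-1}u$ is therefore either $0$ or $1/(g-g_0)$, with $g_0$ determined by $G_0$. The density of $g$ is at most $N/\pi$. ∎

Apply this to each entry of $(G+M)^{-1}$ and take a union bound. For every deterministic $M$,
$$\mathbb P\{\|(G+M)^{-1}\|>t\}\le N^5t^{-2}.\tag{8}$$

The eigenvalues of $G$ are almost surely distinct. Write $G=S\operatorname{diag}(\gamma_i)S^{-1}$, where $S$ has unit columns and the eigenvalues are in uniformly random order. Clearly $S$ is tame.

**Lemma 7.** *The matrix $S^{-1}$ is tame. If $(\alpha,\beta,\beta')\ne0$ depends only on $p$, then $(\alpha+\beta\gamma_j+\beta'\gamma_i)^{-1}$ is tame for $i\ne j$.*

*Proof.* For the first claim we follow [BKMS]. Let $\kappa_i$ be the norm of row $i$ of $S^{-1}$. As $\zeta\to\gamma_i$, we have $\|(G-\zeta)^{-1}\|\sim\kappa_i/|\zeta-\gamma_i|$. Hence
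$$\pi\sum_{|\gamma_i|<R}\kappa_i^2\le\liminf_{t\to\infty}\ t^2\operatorname{area}\{|\zeta|<R:\|(G-\zeta)^{-1}\|>t\}.$$
By Fatou's lemma and (8), $\mathbb E\sum_{|\gamma_i|<R}\kappa_i^2\le N^5R^2$. Therefore
$$\mathbb P\{\|S^{-1}\|>R^2\}\le\mathbb P\{\|G\|\ge R\}+N^5R^{-2},$$
which proves the first claim.

By Ginibre's formula [Gin], the eigenvalues form a determinantal process with kernel
$$\frac N\pi e^{-N(|\zeta|^2+|\zeta'|^2)/2}\sum_{k<N}\frac{(N\zeta\overline{\zeta'})^k}{k!}.$$
The kernel is Hermitian and at most $N/\pi$ on the diagonal. So $(\gamma_i,\gamma_j)$ has density at most $(N/\pi)^2/(N(N-1))\le1$ on $\mathbb C^2$. If $(\beta,\beta')\ne0$, it follows that
$$\mathbb P\{|\alpha+\beta\gamma_j+\beta'\gamma_i|<R^{-2}\}\le\mathbb P\{\|G\|\ge R\}+C(p)R^{-2}.$$
The case $\beta=\beta'=0$ is trivial. ∎

### 4.2. The proof

Write $X_k=X_k^N$. A unitary linear change of the variables $x_1,\dots,x_n$ preserves the law of $X^N$. After discarding unused variables, we may assume that no such change eliminates a variable from $p$.

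If $n=1$, then $P-z=\alpha(X_1-z_1)(X_1-z_2)$, where $\alpha\ne0$ is the leading coefficient. The result follows from (8).

Let $n\ge2$, and let $\sum p_{kl}x_kx_l$ be the quadratic part of $p$. Choose a unit vector $y\in\mathbb C^n$ with $\sum p_{kl}y_ky_l=0$, and change variables by a unitary matrix with first column $y$. The coefficient of $x_1^2$ becomes zero, so
$$P=X_1A+BX_1+Q,\qquad A=\alpha+\beta G,\qquad B=\beta'G'.$$
Here $Q$ is a polynomial in $X_2,\dots,X_n$, and $G,G'$ are Ginibre matrices that are linear combinations of $X_2,\dots,X_n$. Since $p$ involves $x_1$, we have $(\alpha,\beta,\beta')\ne0$. If the linear parts of $A$ and $B$ are linearly dependent, we take $G'=G$.

Diagonalize $G$ and $G'$ as above, using the same diagonalization if $G'=G$. This gives
$$A=S\operatorname{diag}(\lambda_j)S^{-1},\qquad B=T\operatorname{diag}(\mu_i)T^{-1},$$
with $S^{\pm1}$ and $T^{\pm1}$ tame. Put $\omega_{ij}=\mu_i+\lambda_j$. Then
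$$1/\omega_{ij}\text{ is tame for }i\ne j.\tag{9}$$
If $G'=G$, this is Lemma 7. Otherwise, given $G$, the matrix $B$ is a deterministic shift of a fixed nonzero multiple of a Ginibre matrix. Then (9) follows from (8) and the inequality $|\omega_{ij}|^{-1}\le\|(B+\lambda_j)^{-1}\|$.

Condition on $X_2,\dots,X_n$ and on the diagonalizations. The matrix $W=T^{-1}(P-z)S$ has entries
$$W_{ij}=\omega_{ij}\,(T^{-1}X_1S)_{ij}+\big(T^{-1}(Q-z)S\big)_{ij}.$$
Its determinant is a nonzero polynomial in $X_1$: take $T^{-1}X_1S$ to be a large multiple of the permutation matrix of an $N$-cycle. So $W$ is almost surely invertible.

**Off-diagonal entries of $W^{-1}$.** Let $i\ne j$. Let $u$ be column $i$ of $T$, and let $v$ be row $j$ of $S^{-1}$. Then
$$uvA+Buv=\omega_{ij}\,uv,\qquad(W^{-1})_{ji}=v(P-z)^{-1}u.$$
By Lemma 6 applied to $X_1$, the variable $\omega_{ij}(W^{-1})_{ji}/\|v\|$ is tame. By (9) and Lemma 7, so is $(W^{-1})_{ji}$.

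**Diagonal entries of $W^{-1}$.** Given $i$, choose $j\ne i$. The columns of $S$ have norm one, and the rows of $T^{-1}$ have norm at least one. So $W_{ij}/\omega_{ij}$ is conditionally a complex Gaussian of variance at least $1/N$. Thus $\mathbb P\{|\omega_{ij}/W_{ij}|>t\}\le Nt^{-2}$, and $1/W_{ij}$ is tame by (9). The identity $(W^{-1}W)_{ij}=0$ gives
$$(W^{-1})_{ii}=-\frac1{W_{ij}}\sum_{k\ne i}(W^{-1})_{ik}W_{kj}.\tag{10}$$

Let $\mathcal E=\{|z|\le\|P\|+1\}$. On this event, $\|W\|\le\|T^{-1}\|(2\|P\|+1)\|S\|$, so $\mathbf 1_{\mathcal E}W$ is tame. By (10), $\mathbf 1_{\mathcal E}W^{-1}$ is tame, and hence so is
$$\mathbf 1_{\mathcal E}(P-z)^{-1}=\mathbf 1_{\mathcal E}\,SW^{-1}T^{-1}.$$
Outside $\mathcal E$ we have $\|(P-z)^{-1}\|\le1$. Theorem 2 is proved. ∎
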